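\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}
\def\cok{\operatorname{Coker}}
\def\depth{\operatorname{depth}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\height{\operatorname{ht}}
\def\Hom{\operatorname{Hom}}
\def\indeg{\operatorname{indeg}}
\def\ker{\operatorname{Ker}}
\def\lend{\operatorname{\underline{End}}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\nf{\operatorname{NF}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\spec{\operatorname{Spec}}
\def\syz{\Omega}
\def\Tor{\operatorname{Tor}}
\def\tr{\operatorname{tr}}
\def\Trace{\operatorname{Trace}}
\def\ep{\varepsilon}
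\def\x{\underline{x}}
\def\y{\underline{y}}
\begin{document}
\title[The Auslander--Reiten conjecture for graded rings]{Traces of endomorphisms, Hilbert series, and the Auslander--Reiten conjecture for graded rings close to being Gorenstein}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the Auslander--Reiten conjecture for every reduced positively graded algebra over a field that satisfies $(S_2)$ and is Gorenstein in codimension one.
This includes the section ring of any polarized Gorenstein projective variety.
The modules need not be graded.
For modules of rank one no Gorenstein hypothesis is needed, so the conjecture holds for the ideals of all numerical semigroup rings.
We also construct a normal graded domain carrying an acyclic complex of finitely generated free modules whose dual is not acyclic.
Thus the hypothesis under which Lyle recently proved the conjecture for graded modules can fail for our rings, and a question on excellent generically Gorenstein rings is answered.
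\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a commutative noetherian ring.
The \emph{Auslander--Reiten conjecture} \cite{AR} predicts that a finitely generated $A$-module $M$ with $\Ext^{>0}_A(M,M\oplus A)=0$ is projective.
When $M$ is a canonical module $\omega$, it becomes the conjecture of Tachikawa \cite{ABSe}.
Dao, Kobayashi and Takahashi \cite{DKT} study the latter through the trace ideal $\tr\omega$, which defines the non-Gorenstein locus.

A counterexample for noncommutative Artin algebras was recently given in \cite{O}, while the commutative conjecture remains open.
After work of Huneke--Leuschke \cite{HL}, Araya \cite{Ar} and Kimura--Otake--Takahashi \cite{KOT}, Kimura \cite{K} showed that over a ring satisfying $(S_2)$ it suffices to prove that $M$ is free in codimension one.
This settles the case of normal rings.
In codimension one the vanishing of $\Ext^1$ is not enough, as the counterexamples \cite{CGI,P} to the Huneke--Wiegand conjecture show.

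The result closest to ours is due to Lyle \cite{L}.
A ring satisfies (tac) if every acyclic complex of finitely generated projective modules over it has acyclic dual.
Lyle proved the conjecture for generically free graded modules over positively graded algebras satisfying (tac), and in particular for graded modules over reduced Gorenstein graded algebras.

In this paper, we replace (tac) by a condition in codimension one.
Let $R$ be a positively graded algebra over a field, with homogeneous maximal ideal $\m$ and $\m$-adic completion $\widehat R$.
Our main result is as follows.

\begin{thm}\label{thA}
Assume that $R$ satisfies $(S_2)$, and let $A$ be one of $R$, $R_\m$, $\widehat R$.
Let $M$ be a finitely generated $A$-module with $\Ext^{>0}_A(M,M\oplus A)=0$.
Suppose that $M_\p$ is free for each minimal prime $\p$, and for each prime $\p$ of height one such that $A_\p$ is not Gorenstein.
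Then $M$ is projective.

In particular, the Auslander--Reiten conjecture holds for $A$ if $R$ is reduced, satisfies $(S_2)$ and is Gorenstein in codimension one.
\end{thm}

Thus the conjecture holds for a reduced Cohen--Macaulay graded algebra as soon as $\tr\omega$ has height at least two.
It also holds for the section ring of a Gorenstein projective variety with respect to any ample line bundle; see Section 5.
Note that $M$ is not assumed to be graded.
For modules of rank one the Gorenstein condition can be dropped altogether.

\begin{thm}\label{thB}
Assume that $R$ satisfies $(S_2)$, and let $A$ be one of $R$, $R_\m$, $\widehat R$.
Then every finitely generated $A$-module $M$ of rank one with $\Ext^{>0}_A(M,M\oplus A)=0$ is projective.
\end{thm}

This covers all ideals of all numerical semigroup rings.
For Cohen--Macaulay normal rings, the case of maximal Cohen--Macaulay modules of rank one goes back to Goto and Takahashi \cite{GT}.

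The idea of comparing $M^*\otimes M$ with $\End M$ through the formula of Avramov, Buchweitz and Sally \cite{ABSa} is Lyle's.
He uses (tac) to obtain $\Tor_{>0}(M^*,M)=0$, and then computes the whole Hilbert series of $M^*\otimes M$.
We have no control over these Tor modules.
Instead we use a single Laurent coefficient of the Hilbert series of $\End M$, which can be evaluated at primes of height one.
The outcome is the following formula, in which $e(C)$ denotes the multiplicity of $C$ in codimension one (Definition \ref{d31}).

\begin{thm}\label{thC}
Assume that $R$ satisfies $(S_2)$ and $\dim R>0$.
Let $M$ be a generically free graded $R$-module with $\Ext^i_R(M,M)=0$ for $i\gg0$.
Suppose that, for each prime $\p$ of height one such that $M_\p$ is not free, $R_\p$ is Gorenstein and $M_\p$ is torsion-free.
Then
$$
e(\lend_R(M))=2\sum_{i\ge1}(-1)^{i+1}e(\Ext^i_R(M,M)).
$$
\end{thm}

One may ask whether (tac) is automatic for the rings considered above.
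Generically Gorenstein rings that fail (tac) were found in \cite{KLOT}, and \cite[Section 2]{L} records as open whether such a ring can be excellent.
We answer this question.

\begin{thm}\label{thD}
Over every field there is a positively graded Cohen--Macaulay normal domain that does not satisfy {\rm(tac)}.
\end{thm}

We do not settle the conjecture in general.
The grading of the ring is essential to our method, and modules of higher rank at non-Gorenstein primes of height one are out of its reach; see Question \ref{q}.

The paper is arranged in the following way.
Section 2 gives a freeness criterion in terms of traces of endomorphisms.
In Section 3 we prove Theorem \ref{thC} and the graded cases of Theorems \ref{thA} and \ref{thB}.
In Section 4 we show that modules without self-extensions can be graded, which completes the proofs of those two theorems.
Section 5 contains applications to rings close to being Gorenstein.
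Theorem \ref{thD} is proved in Section 6.

\section{Traces of endomorphisms and vanishing of Ext}

All rings below are commutative and noetherian, and all modules are finitely generated.
A regular sequence may be empty.

\begin{dfn}\label{d21}
Let $A$ be a ring with total quotient ring $Q$, and let $M$ be an $A$-module.
\begin{enumerate}[(1)]
\item
We call $M$ an \emph{AR module} if $\Ext^i_A(M,M\oplus A)=0$ for all $i>0$.
\item
Put $M^*=\Hom_A(M,A)$.
Define $\theta\colon M^*\otimes_AM\to\End_A(M)$ by $\theta(\varphi\otimes y)=\varphi(-)y$, and put $\lend_A(M)=\cok\theta$.
The support of $\lend_A(M)$ is the \emph{nonfree locus} $\nf(M)$, that is, the set of primes $\p$ such that $M_\p$ is not free.
\item
We say that $M$ is \emph{generically free} if $M_\p$ is free for every associated prime $\p$ of $A$.
If all these free modules have rank $r$, we say that $M$ has \emph{rank} $r$.
\item
If $M$ is generically free, then $M\otimes_AQ$ is projective over $Q$.
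Hence each $f\in\End_A(M)$ has a trace $\Trace(f)\in Q$.
One has $\Trace(\theta(\varphi\otimes y))=\varphi(y)$.
\end{enumerate}
\end{dfn}

We begin with some standard facts.

\begin{lem}\label{l22}
Let $A$ be a local ring and $M$ an AR module over $A$.
\begin{enumerate}[\rm(1)]
\item Every syzygy $\syz^nM$ is an AR module.
\item If $M$ has finite projective dimension, then $M$ is free.
\item Let $\x$ be a regular sequence on both $A$ and $M$, and let $X$ be $A$ or $M$.
Then $\Hom_A(M,X)/\x\Hom_A(M,X)\cong\Hom_A(M,X/\x X)$ naturally.
Moreover, $M/\x M$ is an AR module over $A/(\x)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $i>0$ we have $\Ext^i_A(\syz M,A)=0$ and
$$
\Ext^i_A(\syz M,\syz M)\cong\Ext^{i+1}_A(M,\syz M)\cong\Ext^i_A(M,M)=0.
$$

(2) If $M\ne0$ has projective dimension $p<\infty$, then $\Ext^p_A(M,A)\ne0$.

(3) The Koszul complex is a finite resolution of $X/\x X$ by direct sums of copies of $X$.
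As $\Ext_A^{>0}(M,X)=0$, it stays exact under $\Hom_A(M,-)$, and $\Ext^{>0}_A(M,X/\x X)=0$.
Finally, $\Ext^i_{A/(\x)}(M/\x M,X/\x X)\cong\Ext^i_A(M,X/\x X)$.
\end{proof}

Traces of endomorphisms were applied to the conjecture by Huneke and Leuschke \cite{HL}.
The following criterion needs no assumption on the rank, the depth or the characteristic.

\begin{prop}\label{p23}
Let $(A,\n,k)$ be a local ring and $M$ a generically free AR module over $A$.
If $\Trace(f)\in A$ for all $f\in\End_A(M)$, then $M$ is free.
\end{prop}

\begin{proof}
We first check that the assumption on traces passes to syzygies.
Take an exact sequence $0\to\syz M\to F\to M\to0$ with $F$ free, and let $g\in\End_A(\syz M)$.
Since $\Ext^1_A(M,F)=0$, the map $g$ extends to an endomorphism $h$ of $F$, which induces an endomorphism $f$ of $M$.
Then $\Trace(g)=\Trace(h)-\Trace(f)\in A$.

Let $\x=x_1,\dots,x_t$ be a maximal $A$-regular sequence in $\n$, and put $\overline A=A/(\x)$.
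Let $F_\bullet$ be a minimal free resolution of $M$, and set $L=\syz^{t+1}M\subseteq\n F_t$.
By Lemma \ref{l22}(2) it suffices to show that $L=0$.
Suppose not.

As $\Tor^A_{>t}(M,\overline A)=0$, the sequence $\x$ is $L$-regular and $L/\x L$ embeds in $\n(F_t/\x F_t)$.
Take a nonzero element $s$ of the socle of $\overline A$.
Then $s$ annihilates $L/\x L$.

Choose $\pi\colon L\to k$ and $y\in L$ with $\pi(y)=1$.
By Lemma \ref{l22}(1) and (3), the map $s\pi\colon L\to\overline A$ lifts to some $\varphi\in L^*$.
The endomorphism $f=\theta(\varphi\otimes y)$ induces the zero map $L\to L/\x L$.
Lemma \ref{l22}(3) therefore gives $f=\sum x_if_i$ with $f_i\in\End_A(L)$, and so
$$
\varphi(y)=\Trace(f)=\textstyle\sum x_i\Trace(f_i)\in(\x).
$$
This is a contradiction, because the image of $\varphi(y)$ in $\overline A$ is $s$.
\end{proof}

The last assertion of the next corollary is a theorem of Kimura \cite{K}.

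\begin{cor}\label{c24}
Let $A$ be a ring satisfying $(S_2)$, and $M$ a generically free AR module over $A$.
Suppose that, for each prime $\p$ of height one, every endomorphism of $M_\p$ has its trace in $A_\p$.
Then $M$ is projective.
In particular, an AR module that is free in codimension one is projective.
\end{cor}

\begin{proof}
Each cyclic submodule of $Q/A$ embeds in $A/(b)$ for some regular element $b$.
By $(S_2)$, all associated primes of $Q/A$ thus have height one.
It follows that $\Trace(f)\in A$ for all $f\in\End_A(M)$.
This property localizes, so Proposition \ref{p23} applies at every prime.
\end{proof}

\section{Hilbert series of endomorphism rings}

From now on, $R=\bigoplus_{i\ge0}R_i$ is a graded ring with $R_0=k$ a field, $\m=R_{>0}$ and $d=\dim R$.
We regard the Hilbert series $H_N(t)$ of a graded module $N$ as a rational function.
If $N\ne0$, its pole at $t=1$ has order $\dim N$.

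We recall the formula of Avramov, Buchweitz and Sally \cite[Theorem 1]{ABSa}: if $M,N$ are graded $R$-modules with $\Ext^i_R(M,N)=0$ for $i\gg0$, then
\begin{equation}\tag{ABS}\label{abs}
\sum_{i\ge0}(-1)^iH_{\Ext^i_R(M,N)}(t)=\frac{H_M(t^{-1})H_N(t)}{H_R(t^{-1})}.
\end{equation}

Until Proposition \ref{p36}, we assume that $R$ satisfies $(S_2)$ and that $d>0$.
Then $R$ has no embedded primes and is equidimensional \cite{H}.
Hence $\dim R/\p=d-\height\p$ for every prime $\p$.

\begin{dfn}\label{d31}
For a graded $R$-module $N$ of rank $n$ we set
$$
\delta(N)=\lim_{t\to1}(1-t)^{d-1}\bigl(H_N(t)-nH_R(t)\bigr).
$$
If $N$ has rank zero, we write $e(N)$ for $\delta(N)$.
\end{dfn}

A graded prime filtration shows that the limit exists, and that for a module $C$ of rank zero
$$
e(C)=\sum_{\height\p=1}\ell(C_\p)\,e(R/\p).
$$
Here $\p$ runs over homogeneous primes, and each $e(R/\p)$ is positive.
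Thus $e(C)\ge0$, with equality if and only if $C_\p=0$ for all primes $\p$ of height one.
The function $\delta$ is additive on short exact sequences of modules having a rank.
Setting $\rho=\lim_{t\to1}(1-t)^dH_R(t)$, we have $\delta(R(a))=a\rho$.
In particular, $\delta(F^*)=-\delta(F)$ for every graded free module $F$.

The next proposition is the only place in the proofs of Theorems \ref{thA}, \ref{thB} and \ref{thC} where \eqref{abs} is used.

\begin{prop}\label{p32}
Let $M$ be a generically free graded $R$-module with $\Ext^i_R(M,M)=0$ for $i\gg0$.
Then $M$ has a rank, and
$$
\delta(\End_R(M))=\sum_{i\ge1}(-1)^{i+1}e(\Ext^i_R(M,M)).
$$
\end{prop}

\begin{proof}
The rational function $p(t)=H_M(t)/H_R(t)$ has no pole at $t=1$.
Put $q(t)=p(t)p(t^{-1})$.
Then \eqref{abs} reads
\begin{equation}\label{e32}
H_{\End_R(M)}(t)+\sum_{i\ge1}(-1)^iH_{\Ext^i_R(M,M)}(t)=q(t)H_R(t),
\end{equation}
and the modules $\Ext^i_R(M,M)$ with $i\ge1$ have rank zero.

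Let $\p_1,\dots,\p_s$ be the minimal primes of $R$, and let $r_j$ be the rank of $M_{\p_j}$.
The numbers
$$
w_j=\rho^{-1}\ell(R_{\p_j})\lim_{t\to1}(1-t)^dH_{R/\p_j}(t)
$$
are positive and have sum $1$.
We have $p(1)=\sum w_jr_j$.
Comparing the coefficients of $(1-t)^{-d}$ in \eqref{e32}, we get $\sum w_jr_j^2=(\sum w_jr_j)^2$.
By the equality case of the Cauchy--Schwarz inequality, all the $r_j$ are equal to one number $r$.

Since $q(t)=q(t^{-1})$, we have $q'(1)=0$.
Hence $q(t)-r^2$ vanishes to order at least two at $t=1$.
Now subtract $r^2H_R(t)$ from both sides of \eqref{e32}, multiply by $(1-t)^{d-1}$, and let $t\to1$.
\end{proof}

To evaluate $\delta(\End_R(M))$ in a second way, we need to know how $\delta$ behaves under duals.

\begin{lem}\label{l33}
Let $N$ be a graded $R$-module of rank $n$.
Suppose that, for each $\p\in\nf(N)$ of height one, $R_\p$ is Gorenstein and $N_\p$ is torsion-free.
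Then $\delta(N^*)=-\delta(N)$.
\end{lem}

\begin{proof}
Adjoining a variable $z$ of degree one changes neither the hypotheses nor the values of $\delta$.
So we may assume that $R$ contains a regular element $z$ of degree one.

Let $Q'$ be obtained from $R$ by inverting all homogeneous regular elements.
Then $Q'=Q'_0[z,z^{-1}]$.
The ring $Q'_0$ is artinian, since the homogeneous primes of $Q'$ are minimal.
The $Q'_0$-module $(N\otimes_RQ')_0$ is locally free of rank $n$, and hence free.
Clearing the denominators of a basis, we get a graded exact sequence $0\to F\to N\to C\to0$ with $F$ free and $C$ of rank zero.
It induces an exact sequence
$$
0\to N^*\to F^*\to\Ext^1_R(C,R)\to\Ext^1_R(N,R)\to0.
$$

Let $\p$ be a prime of height one.
The hypothesis gives $\Ext^1_R(N,R)_\p=0$.
We claim that $\Ext^1_R(C,R)_\p$ and $C_\p$ have the same length.
If $R_\p$ is Gorenstein, this is local duality.
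Otherwise $N_\p$ is free, and the two modules are the cokernels of a square matrix $u$ and of its transpose.
As $\det u$ is a regular element, both have length $\ell(R_\p/(\det u))$ by \cite[Lemma A.2.6]{F}.

We conclude that $\delta(N^*)=\delta(F^*)-e(C)=-\delta(F)-e(C)=-\delta(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
By Proposition \ref{p32}, $M$ has a rank.
Put $\Gamma=\End_R(M)$ and $X=M^*\otimes_RM$.
Besides $\theta\colon X\to\Gamma$, consider the map
$$
\psi\colon X\to\Gamma^*,\qquad\psi(\varphi\otimes y)(f)=\varphi(f(y)).
$$
Both maps have degree zero, and both are isomorphisms at the primes where $M$ is free.

Let $\p\in\nf(M)$ have height one.
Then $\Gamma_\p$ and $\Gamma^*_\p$ are torsion-free, so the kernels of $\theta_\p$ and $\psi_\p$ both equal the torsion submodule of $X_\p$.
Over the one-dimensional Gorenstein ring $R_\p$ every torsion-free module is reflexive.
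Hence $X_\p^*\cong\Hom_{R_\p}(M_\p,M_\p^{**})\cong\Gamma_\p$, and this identifies $\psi_\p$ with the biduality map $X_\p\to X_\p^{**}$.
The latter is surjective, because $X_\p$ modulo its torsion is reflexive.

We have shown that $e(\ker\theta)=e(\ker\psi)$ and $e(\cok\psi)=0$.
By additivity,
$$
e(\lend_R(M))=e(\cok\theta)=\delta(\Gamma)-\delta(\Gamma^*).
$$
Lemma \ref{l33} applies to $\Gamma$, so the right-hand side is $2\delta(\Gamma)$.
Proposition \ref{p32} completes the proof.
\end{proof}

We can now treat graded modules.

\begin{cor}\label{c34}
Let $M$ be a generically free graded AR module over $R$.
Then $M$ is free in each of the following cases.
\begin{enumerate}[\rm(1)]
\item $R_\p$ is Gorenstein for every $\p\in\nf(M)$ of height one.
\item $M$ has rank one.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $\p\in\nf(M)$ have height one.
Since $\Ext^1_R(M,R)_\p=0$, local duality shows that $M_\p$ is torsion-free.
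Theorem \ref{thC} now gives $e(\lend_R(M))=0$.
Thus $M$ is free in codimension one, and Corollary \ref{c24} applies.

(2) The homothety map $R\to\End_R(M)$ is bijective at the minimal primes.
So it is injective, and its cokernel $C$ has rank zero.
By Proposition \ref{p32} we have $e(C)=\delta(\End_R(M))=0$.
Hence, at a prime $\p$ of height one, every endomorphism of $M_\p$ is multiplication by an element $a\in R_\p$.
Its trace is $a$, and Corollary \ref{c24} applies again.
\end{proof}

Theorem \ref{thC} also shows that the even Ext modules need only vanish eventually.

\begin{cor}
Let $R$ be a Gorenstein domain of dimension one, and $M$ a torsion-free graded $R$-module.
If $\Ext^i_R(M,M)=0$ for all odd $i$ and for all $i\gg0$, then $M$ is free.
\end{cor}

\begin{proof}
The left-hand side of the formula in Theorem \ref{thC} is nonnegative, and the right-hand side is nonpositive.
\end{proof}

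We end this section by reading \eqref{abs} at $t=0$ instead of $t=1$.
This gives a result with no assumption on $R$, which may even be artinian.
We write $\indeg N$ for the least degree in which $N$ is nonzero.

\begin{prop}\label{p36}
Let $R$ be any positively graded algebra over a field.
Let $M$ be a graded AR module with minimal graded free resolution $F_\bullet$.
Suppose that, for some $n\ge1$, every basis element of $F_n$ has larger degree than every basis element of $F_{n-1}$.
Then $M$ is free.
In particular, a graded AR module generated in a single degree is free.
\end{prop}

\begin{proof}
Put $L=\syz^nM$.
By Lemma \ref{l22}, $L$ is an AR module, and it suffices to show that $L=0$.
Suppose that $L\ne0$.
Applying \eqref{abs} to the pairs $(L,L)$ and $(L,R)$, we get $H_{\End_R(L)}H_R=H_LH_{L^*}$.
Therefore
$$
\indeg\End_R(L)=\indeg L+\indeg L^*.
$$
The map $F_{n-1}^*\to L^*$ is surjective because $\Ext^n_R(M,R)=0$.
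So the right-hand side is at least $\indeg F_n+\indeg F_{n-1}^*$, which is positive.
This is absurd, as the identity of $L$ has degree zero.
\end{proof}

\section{Gradings on rigid modules}

In characteristic zero, Keller, Murfet and Van den Bergh \cite{KMV} showed that an $\widehat R$-module $M$ with $\Ext^1_{\widehat R}(M,M)=0$ is the completion of a graded module.
We need a version in all characteristics, and we may enlarge the field.
In this section $R$ is an arbitrary positively graded $k$-algebra.

Let $A$ be $R$ or $\widehat R=\prod_iR_i$.
Let $\ep$ be a variable, and put $\lambda=1+\ep$.
Let $\sigma$ be the continuous $k[\![\ep]\!]$-algebra automorphism of $A[\![\ep]\!]$ that multiplies $R_i$ by $\lambda^i$.
It reduces to the identity modulo $\ep$.

\begin{lem}\label{l41}
Let $M$ be an $A$-module with $\Ext^1_A(M,M)=0$.
Then there is an additive bijection $\phi$ of $M[\![\ep]\!]$ such that $\phi(ax)=\sigma(a)\phi(x)$ for all $a\in A[\![\ep]\!]$ and $x\in M[\![\ep]\!]$.
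\end{lem}

\begin{proof}
Put $S=A[\![\ep]\!]$ and $N=M[\![\ep]\!]$.
Let $N'$ be $N$ with the action of $S$ twisted by $\sigma$.
Then $\ep$ is regular on $N'$, and $N'/\ep N'=M$.
As $S$ is flat over $A$, we get an exact sequence
$$
\Hom_S(N,N')\to\End_A(M)\to\Ext^1_S(N,N')\xrightarrow{\ep}\Ext^1_S(N,N')\to\Ext^1_A(M,M)=0.
$$
Nakayama's lemma gives $\Ext^1_S(N,N')=0$, so the identity of $M$ lifts to a map $\phi\colon N\to N'$.
Since $\ep$ is regular on $N'$, Nakayama's lemma shows that both $\cok\phi$ and $\ker\phi$ vanish.
\end{proof}

\begin{prop}\label{p42}
\begin{enumerate}[\rm(1)]
\item
Let $M$ be an $R$-module with $\Ext^1_R(M,M)=0$.
Then the Fitting ideals of $M$ are homogeneous.
Consequently, if $M_\m$ is free, then $M$ is projective.
\item
Let $K$ be an algebraic closure of $k(\!(\ep)\!)$.
Put $R_K=R\otimes_kK$, and let $B$ be its completion at the homogeneous maximal ideal.
Let $M$ be an $\widehat R$-module with $\Ext^1_{\widehat R}(M,M)=0$.
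Then $M\otimes_{\widehat R}B\cong N\otimes_{R_K}B$ for some graded $R_K$-module $N$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $I$ be a Fitting ideal of $M$.
By Lemma \ref{l41}, the ideal $I[\![\ep]\!]$ is stable under $\sigma$.
If $a=\sum a_i\in I$ with $a_i\in R_i$, then the coefficient $\sum_i\binom ija_i$ of $\ep^j$ in $\sigma(a)$ lies in $I$ for every $j$.
The matrix $\bigl(\binom ij\bigr)$ is unitriangular, so all the $a_i$ lie in $I$.

If $M_\m$ is free of rank $r$, then the $r$th and $(r-1)$st Fitting ideals localize at $\m$ to $R_\m$ and $0$.
Being homogeneous, they equal $R$ and $0$.
Thus $M$ is projective.

(2) The automorphism $\sigma$ extends $K$-linearly to $B=\prod_i(R_i\otimes_kK)$.
Hence the map $\phi$ of Lemma \ref{l41} induces a $K$-linear, $\sigma$-semilinear bijection of $L=M\otimes_{\widehat R}B$, again denoted by $\phi$.
Let $\n$ be the maximal ideal of $B$.
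Then $\phi$ acts invertibly on each finite-dimensional space $L/\n^nL$.

The element $\lambda\in K^\times$ has infinite order.
So we can choose a function $\nu\colon K^\times\to\mathbb Z$ with $\nu(\lambda\mu)=\nu(\mu)+1$ for all $\mu$.
Place the generalized $\mu$-eigenspace of $\phi$ on $L/\n^nL$ in degree $\nu(\mu)$.
For $a\in(R_K)_i$ we have $(\phi-\lambda^i\mu)a=\lambda^ia(\phi-\mu)$.
Therefore each $L/\n^nL$ becomes a graded $R_K$-module, and the surjections $L/\n^{n+1}L\to L/\n^nL$ preserve degrees.

Lift a homogeneous basis of $L/\n L$ to compatible homogeneous elements of all the $L/\n^nL$.
We obtain a graded free $R_K$-module $F$ and a surjection $\widehat F\to L$ such that every induced map $F\to L/\n^nL$ is graded.
Its kernel $Z$ is the intersection of the kernels of the maps $\widehat F\to L/\n^nL$.
So $Z$ contains the homogeneous components of each of its elements.
It follows that $Z\cap F$ is a graded submodule of $F$ that is dense in $Z$.
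Thus $Z=(Z\cap F)B$, and $N=F/(Z\cap F)$ is as required.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thA} and \ref{thB}]
We may assume that $d>0$.
By Proposition \ref{p42}(1) it is enough to show that $M\otimes_A\widehat R$ is free.
The ring $B$ of Proposition \ref{p42}(2) is faithfully flat over $\widehat R$, and $M\otimes_AB\cong N\otimes_{R_K}B$ for some graded $R_K$-module $N$.
So it suffices to prove that $N$ is free.
The ring $R_K$ satisfies $(S_2)$.
The module $N$ is an AR module, since a graded module vanishes when its completion does.

Let $\q$ be a homogeneous prime of $R_K$.
Choose a prime $\mathfrak Q$ of $B$ minimal over $\q B$, and let $\p$ be its contraction to $A$.
By flatness, $\height\p\le\height\mathfrak Q=\height\q$.
Also, $N_\q$ is free if and only if $M_\p$ is free, and then their ranks agree.
Hence $N$ is generically free, and it has rank one if $M$ does.
Theorem \ref{thB} thus follows from Corollary \ref{c34}(2).

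For Theorem \ref{thA}, let $\q\in\nf(N)$ have height one.
Then $\q$ is minimal in $\nf(N)$, so it is homogeneous.
The corresponding prime $\p$ lies in $\nf(M)$ and has height at most one.
By assumption, $A_\p$ is Gorenstein.
The Gorenstein property descends to the localization of $R$ at $\p\cap R=\q\cap R$, and ascends along the field extension to $(R_K)_\q$.
Corollary \ref{c34}(1) shows that $N$ is free.

For the last assertion of Theorem \ref{thA}, note that $R\to A$ is flat with regular fibers.
So $A$ is reduced and Gorenstein in codimension one whenever $R$ is.
\end{proof}

\section{Classes of rings close to being Gorenstein}

Let $(S,\n)$ be a Cohen--Macaulay local ring with canonical module $\omega$.
Recall that $S$ is \emph{nearly Gorenstein} if $\tr\omega\supseteq\n$ \cite{HHS}.
When $\dim S=1$, it is \emph{almost Gorenstein} if there is an exact sequence $0\to S\to\omega\to(S/\n)^{\oplus n}\to0$ for some $n\ge0$; see \cite{GTT} and \cite[Section 5]{DKT}.

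\begin{cor}\label{c51}
Let $R$ be a reduced positively graded algebra over a field satisfying $(S_2)$, and let $A$ be one of $R$, $R_\m$, $\widehat R$.
The Auslander--Reiten conjecture holds for $A$ in each of the following cases.
\begin{enumerate}[\rm(1)]
\item $A_\p$ is almost Gorenstein for every prime $\p$ of height one.
\item $R$ is Cohen--Macaulay and $\height\tr\omega_R\ge2$.
\item $R_\m$ is nearly Gorenstein of dimension at least two.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $M$ be an AR module, and let $\p$ be a prime of height one such that $A_\p$ is not Gorenstein.
In the defining exact sequence for $A_\p$ we then have $n>0$.
As the canonical module has injective dimension one, that sequence yields $\Ext^2_{A_\p}(M_\p,\kappa(\p))=0$.
So $M_\p$ has finite projective dimension, and it is free by Lemma \ref{l22}(2).
Now apply Theorem \ref{thA}.

(2), (3) The ideal $\tr\omega_R$ is homogeneous and defines the non-Gorenstein locus \cite{HHS}.
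In both cases $R$ is therefore Gorenstein in codimension one.
\end{proof}

\begin{ex}
Let $X$ be a connected reduced projective scheme of positive dimension over a field.
Assume that $X$ satisfies $(S_2)$ and is Gorenstein in codimension one; for instance, $X$ may be any Gorenstein projective variety.
For an ample line bundle $\mathcal L$, put $R=\bigoplus_{n\ge0}H^0(X,\mathcal L^{\otimes n})$.
The complement of the vertex in $\spec R$ is smooth over $X$, and $\depth R_\m\ge2$.
So $R$ is reduced, satisfies $(S_2)$ and is Gorenstein in codimension one, and the conjecture holds for $R$.
The ring $R$ need not be normal, Gorenstein or Cohen--Macaulay, and the singularities of $X$ need not be quasi-homogeneous.
\end{ex}

The usual reduction by regular sequences extends these results to some rings that are neither reduced nor graded.

\begin{cor}
Let $R$ be a positively graded algebra such that $\widehat R$ is covered by Corollary \ref{c51}.
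Let $S$ be a local ring with $\widehat S/(\x)\cong\widehat R/(\y)$, where $\x$ and $\y$ are regular sequences in $\widehat S$ and $\widehat R$.
Then the Auslander--Reiten conjecture holds for $S$.
\end{cor}

\begin{proof}
We may assume that $S$ is complete.
Let $M$ be an AR module over $S$.
By Lemma \ref{l22} we may replace $M$ by a syzygy on which $\x$ is regular, and then $\overline M=M/\x M$ is an AR module over $\widehat R/(\y)$.
Since its second self-extension vanishes, there is an $\widehat R$-module $L$ on which $\y$ is regular and with $L/\y L\cong\overline M$; see \cite[Proposition 1.7]{ADS}.
For $X=L$ and $X=\widehat R$ we have $\Ext^{>0}_{\widehat R}(L,X/\y X)=0$.
Applying Nakayama's lemma once for each member of $\y$, we see that $L$ is an AR module.
Hence $L$ is free, and so are $\overline M$ and $M$.
\end{proof}

Two cases are left untouched by our arguments.

\begin{ques}\label{q}
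\begin{enumerate}[(1)]
\item
Let $R$ be a non-Gorenstein graded domain of dimension one.
Is every AR module of rank at least two over $R$ projective?
\item
Does the conjecture hold for one-dimensional Gorenstein local domains that admit no grading?
\end{enumerate}
\end{ques}

\section{Acyclic complexes over normal domains}

In this section we prove Theorem \ref{thD}.
Fix a field $k$.
We start from an artinian example of Hughes, Jorgensen and \c{S}ega \cite{HJS}, in the form quoted in \cite[Section 4]{L}, and include the verification.

Let $\Lambda$ be the quotient of $k[x_1,\dots,x_5]$ by all cubics and by
\begin{gather*}
x_1^2,\quad x_2^2,\quad x_4^2,\quad x_5^2,\quad x_2x_3,\quad x_3x_5,\quad x_4x_5,\\
x_1x_2+x_2x_4,\quad x_1x_3+x_3x_4,\quad x_2x_5-x_1x_3,\quad x_3^2-x_1x_5.
\end{gather*}
Put $X=\left(\begin{smallmatrix}x_1&x_2\\x_3&x_4\end{smallmatrix}\right)$.
Then $X^2=0$ over $\Lambda$.

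\begin{lem}\label{l61}
The complex $\cdots\xrightarrow{X}\Lambda^2\xrightarrow{X}\Lambda^2\xrightarrow{X}\cdots$ is acyclic, and its dual is not.
\end{lem}

\begin{proof}
The space $\Lambda_2$ has basis $a=x_1x_2$, $b=x_1x_3$, $c=x_1x_4$, $f=x_1x_5$, so $\dim_k\Lambda=10$.
The images under $X$ of the vectors $(x_i,0)$ and $(0,x_i)$ are, respectively,
\begin{gather*}
(0,b),\ (a,0),\ (b,f),\ (c,-b),\ (f,0)\\
\text{and}\quad(a,c),\ (0,-a),\ (0,-b),\ (-a,0),\ (b,0).
\end{gather*}
They span $\Lambda_2^{\oplus2}$.
As $X$ is injective in degree zero, its image has dimension $10$, which is half of $\dim_k\Lambda^2$.
So the complex is acyclic.
On the other hand, $f\notin x_2\Lambda+x_4\Lambda$.
Thus the cycle $(0,f)$ is not in the image of the transpose of $X$.
\end{proof}

Our plan is to move this asymmetry first to a module over a normal domain, then to a module of rank one, and finally to a double cover.

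\begin{dfn}
Let $T$ be a complex of free modules over a ring $S$.
An $S$-module $N$ is \emph{neutral} if both $T\otimes_SN$ and $T^*\otimes_SN$ are acyclic.
It is \emph{one-sided} if $T\otimes_SN$ is acyclic and $T^*\otimes_SN$ is not.
Here we allow $N$ to be infinitely generated.
\end{dfn}

If one term of a short exact sequence is neutral, then the other two are simultaneously neutral, and simultaneously one-sided.
Both properties are preserved when variables are adjoined to $N$.

\begin{lem}\label{l63}
There are a positively graded Cohen--Macaulay normal domain $S$ of dimension six over $k$, a complex $T$ of free $S$-modules, and a graded homomorphism $S\to\Lambda$ such that $S$ is neutral and $\Lambda$ is one-sided.
\end{lem}

\begin{proof}
Let $P$ be the quotient of $k[x_1,\dots,x_4,y_1,\dots,y_4]$ by all the minors $x_iy_j-x_jy_i$.
It is a Cohen--Macaulay normal domain of dimension five.
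Put $Y=\left(\begin{smallmatrix}y_4&-y_2\\-y_3&y_1\end{smallmatrix}\right)$ and $s=x_1y_4-x_2y_3\ne0$.
Then $XY=YX=s$ over $P$.

Set $S=P[u,v]/(s+uv)$.
This ring is Cohen--Macaulay of dimension six.
The ideal $(u,v)$ has height two in $S$, and inverting $u$ or $v$ gives a Laurent polynomial ring over $P$.
So $S$ is normal, and being positively graded it is a domain.
As in Kn\"orrer's construction \cite{Kn}, the matrices
$$
\begin{pmatrix}X&u\\-v&Y\end{pmatrix},\qquad\begin{pmatrix}Y&-u\\v&X\end{pmatrix}
$$
form a matrix factorization of the regular element $s+uv$ of $P[u,v]$.
They define a periodic acyclic complex $T$ over $S$ whose dual is also acyclic.

The assignments $x_i\mapsto x_i$, $(y_1,y_2,y_3,y_4)\mapsto(x_4,-x_2,-x_3,x_1)$ and $u,v\mapsto0$ respect the relations of $S$.
They define a map $S\to\Lambda$ sending both $X$ and $Y$ to $X$.
Thus $T\otimes_S\Lambda$ is a direct sum of two copies of the complex in Lemma \ref{l61}.
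\end{proof}

\begin{lem}\label{l64}
There are a positively graded Cohen--Macaulay normal domain $S_1$ over $S$ and a graded maximal Cohen--Macaulay $S_1$-module $C$ of rank one such that $S_1$ is neutral and $C$ is one-sided.
\end{lem}

\begin{proof}
Let $N$ be the sixth syzygy of $\Lambda$ in a graded free resolution over $S$.
It is maximal Cohen--Macaulay and one-sided.
In particular it has positive rank $n$.
On the complement $U$ of the vertex in $\spec S$, the resolution of $\Lambda$ is exact.
Hence $N$ is locally free on $U$, and $\bigwedge^nN$ is trivial there, compatibly with the gradings.

Take homogeneous generators $e_1,\dots,e_m$ of $N$.
Put $S'=S[w_{ij}\mid1\le i\le n,\ 1\le j\le m]$, with $\deg w_{ij}=c-\deg e_j$ for some large $c$.
Let
$$
\alpha\colon S'(-c)^{\oplus n}\to N\otimes_SS'
$$
send the $i$th basis element to $\sum_jw_{ij}e_j$, and put $C=\cok\alpha$.
The determinant of $\alpha$ is a regular function over $U$.
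It extends to a homogeneous element $g\in S'$, because $S'$ is normal and the fiber over the vertex has codimension six.

Locally on $U$, some $n$ of the $e_j$ form a basis of $N$.
There a linear change of the variables $w_{ij}$ turns $\alpha$ into a generic $n\times n$ matrix $W$, and $g$ into a unit multiple of $\det W$.
In particular $\alpha$ is injective, and $C$ is a Cohen--Macaulay $S'$-module of codimension one.
The associated primes of $C$ therefore lie over $U$, and so $gC=0$.

Put $S_1=S'/(g)$.
It is Cohen--Macaulay, and its primes of height at most one lie over $U$.
The hypersurface defined by a generic determinant over a normal ring is normal, and the cokernel of $W$ is an invertible module on it away from codimension three.
Hence $S_1$ is a normal domain, and $C$ is a maximal Cohen--Macaulay $S_1$-module of rank one.
The exact sequences
$$
0\to S'\xrightarrow{g}S'\to S_1\to0,\qquad0\to S'^{\oplus n}\xrightarrow{\alpha}N\otimes_SS'\to C\to0
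$$
show that $S_1$ is neutral and $C$ is one-sided.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
Up to a shift, we regard $C$ as a homogeneous fractional ideal in the quotient field $K$ of $S_1$.
Let $h_1,\dots,h_l$ be homogeneous generators of $S_1:_KC^2$.
Put $S''=S_1[z_1,\dots,z_l]$ and $h=\sum h_jz_j$, and define
$$
R=S''\oplus CS''w\ \subseteq\ K[z_1,\dots,z_l,w]/(w^2-h).
$$
This is a subring, since $C^2h\subseteq S''$.
It is a domain, since the ambient ring is a polynomial ring over $K$.
Give $w$ a large degree, and put $\deg z_j=2\deg w-\deg h_j$.
Then $R$ is positively graded over $k$.
It is Cohen--Macaulay, being a maximal Cohen--Macaulay $S''$-module.

By the going-down theorem, a prime of $R$ of height at most one lies over a prime $\p$ of $S_1$ of height at most one.
The ring $V=(S_1)_\p$ is regular, and $C_\p=cV$ for some $c\in K$.
With $w'=cw$ we have
$$
R\otimes_{S_1}V=V[z_1,\dots,z_l,w']\big/\bigl(w'^2-\textstyle\sum c^2h_jz_j\bigr).
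$$
The elements $c^2h_j$ generate the unit ideal of $V$, so one of them is a unit.
Hence this is a polynomial ring over $V$.
Thus $R$ is regular in codimension one, and it is normal.

As an $S$-module, $R$ is the direct sum of the neutral module $S''$ and the one-sided module $C\otimes_{S_1}S''$.
Therefore $T\otimes_SR$ is an acyclic complex of finitely generated free $R$-modules, while its dual $T^*\otimes_SR$ is not acyclic.
\end{proof}

Finally we exhibit rings covered by Theorem \ref{thA} that are neither normal nor satisfy (tac).

\begin{ex}
Let $R$ be the ring just constructed, and let $H\ne\mathbb N$ be a symmetric numerical semigroup.
Then $R[H]=R\otimes_kk[H]$ is a positively graded Cohen--Macaulay domain that is not normal.
It is faithfully flat over $R$ with Gorenstein fibers.
So it is Gorenstein in codimension one, and it does not satisfy (tac).
By Theorem \ref{thA}, the Auslander--Reiten conjecture holds for $R[H]$.
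\end{ex}

\end{document}
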